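# The hard-edge correction for complex Wishart matrices follows from a reflection symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Edelman–Guionnet–Péché formula for the $1/N$ correction to the law of the smallest eigenvalue of a complex Wishart matrix. With $h=1/(N+a/2)$, the two Laguerre functions in the Christoffel–Darboux formula are one entire function, evaluated at $h$ and at $-h$. As a result, the exact distribution is a smooth even function of $h$, and the formula follows from Taylor's theorem. No special-function asymptotics are used, and no correction to the kernel is computed. We also derive the Painlevé III description of the limit.

## 1. The theorem and earlier proofs

Fix a real number $a>-1$. Let $\lambda_1,\dots,\lambda_N>0$ have joint density proportional to
$$
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^ae^{-\lambda_i},
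$$
and put $F_N(t)=\mathbb P(\lambda_{\min}\ge t)$.

**Theorem.**

**(i)** The limit $F_\infty(x)=\lim_{N\to\infty}F_N(x/N)$ exists and is real analytic on $(0,\infty)$. Uniformly for bounded $x>0$,
$$
F_N\Big(\frac xN\Big)=F_\infty(x)+\frac a{2N}\,xF_\infty'(x)+O(N^{-2}).\tag{1}
$$

**(ii)** We have $F_\infty(x)=\exp\int_0^x f(y)\,dy/y$, where
$$
(xf'')^2+4f'(1+f')(xf'-f)=(af')^2,\qquad
f(x)\sim-\frac{x^{a+1}}{\Gamma(a+1)\Gamma(a+2)}\quad(x\downarrow0).\tag{2}
$$

For $a\ge0$ and with error $o(1/N)$, this is the main result of Perret and Schehr [PS]. Formula (1) was conjectured by Edelman, Guionnet and Péché [EGP]. Part (ii) is due to Tracy and Widom [TW1] and is rederived in [PS].

### Earlier proofs of (1)

Perret and Schehr derive the Schlesinger and Laguerre–Freud recurrences for a family of semi-classical orthogonal polynomials. They then insert a large-$N$ ansatz.

The shortest proof I know of is Bornemann's [B], which already gives the range $a>-1$ and the error $O(N^{-2})$. It has four steps.

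1. Quote a two-term uniform expansion of Laguerre polynomials in Bessel functions.
2. Substitute it into the Christoffel–Darboux kernel, expand the prefactors, and reduce the $1/N$ terms to a single product of Bessel functions. Its coefficient vanishes for a suitable scaling. This calculation is omitted in [B] as routine and is checked in an accompanying *Mathematica* notebook.
3. Pass from the kernel to its Fredholm determinant.
4. Undo the change of scale by Taylor's theorem.

Forrester and Trinh [FT] carry this calculation one order further, using the scale $N+a/2$. There are also expansions for more general models: correlated Wishart matrices by contour integrals [HHN], Pólya ensembles [FL], and polynomial potentials, to all orders, by Riemann–Hilbert analysis [LMZ]. Each of these works computes a $1/N$ term and then identifies it.

### What is new

The contribution of this note is the proof. We replace steps 1 and 2, where the work lies, by an exact identity from which the following statement can be read off.

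**Proposition.** There is a smooth function $G(s,h)$, defined for $s>0$ and real $h$ with $|ah|<2$, and independent of $N$, such that
$$
G(s,-h)=G(s,h),\qquad\text{and}\qquad F_N(hs)=G(s,h)\quad\text{when } h=\frac1{N+a/2}.
$$

An even function has no linear term, so there is nothing to compute or cancel. The proof needs no Laguerre asymptotics, Bessel identities, Stirling expansion or computer algebra.

The proposition also gives an expansion of $F_N(hs)$ to all orders in $h^2$. I claim no priority for the occurrence of even powers. Forrester, Rahman and Shen establish it for the Laguerre hard-edge density [FRS1] and for Jacobi ensembles with even $\beta$ [FRS2].

The idea of rescaling first, and the use of $z^a\,dz$ as reference measure, come from [B]. The symmetry is Kummer's classical transformation, which we rederive. The symmetric treatment of the gamma ratio is also classical [Fi, Fr].

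Section 2 is the complete proof of (i), and is the part to compare with [B]. Section 3 proves (ii), which [B] does not derive. The appendix shows that (2) determines $f$, a fact that [PS] quotes without proof.

## 2. Proof of the proposition and of (i)

Define the Laguerre polynomials by Rodrigues' formula, and let $c_n$ be their squared norms:
$$
L_n(z)=\frac{e^zz^{-a}}{n!}\frac{d^n}{dz^n}\big(z^{n+a}e^{-z}\big),\qquad c_n=\frac{\Gamma(n+a+1)}{n!}.
$$
We start from two textbook finite-$N$ identities. They are the inclusion–exclusion formula for the gap probability [Fo, Chapters 5 and 9] and the Christoffel–Darboux formula [Sz, §5.1]:
$$
F_N(t)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{[0,t]^m}\det[K_N(z_i,z_j)]_{i,j=1}^m\prod_i z_i^a\,dz_i,\tag{3}
$$
$$
K_N(z,z')=\frac{N}{c_{N-1}}\,e^{-(z+z')/2}\,\frac{L_{N-1}(z)L_N(z')-L_N(z)L_{N-1}(z')}{z-z'}.\tag{4}
$$

### Step 1. The symmetry

Evaluate Rodrigues' formula for $L_N$ by Leibniz's rule. Evaluate it for $L_{N-1}$ by expanding $e^{-z}$ and differentiating term by term. This gives
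$$
\frac{L_N(z)}{c_N}=\sum_{k\ge0}\frac{(-z)^k}{k!\,\Gamma(a+k+1)}\prod_{j=0}^{k-1}(N-j),
$$
$$
\frac{L_{N-1}(z)}{c_{N-1}}=e^z\sum_{k\ge0}\frac{(-z)^k}{k!\,\Gamma(a+k+1)}\prod_{j=0}^{k-1}(N+a+j).
$$
The factors $N-j$ and $N+a+j$ are mirror images about $N+a/2$. Accordingly, define
$$
u_h(x)=e^{-hx/2}\sum_{k\ge0}\frac{(-x)^k}{k!\,\Gamma(a+k+1)}\prod_{j=0}^{k-1}\Big(1-\big(j+\tfrac a2\big)h\Big).\tag{5}
$$
By the ratio test, this is entire in $(h,x)$. At $h=1/(N+a/2)$ the two formulas read
$$
e^{-hx/2}L_N(hx)=c_N\,u_h(x),\qquad e^{-hx/2}L_{N-1}(hx)=c_{N-1}\,u_{-h}(x).
$$
Hence (4) becomes
$$
K_N(hx,hy)=Nc_N\,Q_h(x,y),\qquad
Q_h(x,y)=\frac{u_{-h}(x)u_h(y)-u_h(x)u_{-h}(y)}{h\,(x-y)}.\tag{6}
$$
The numerator vanishes when $h=0$ and when $x=y$, so $Q$ is entire in $(h,x,y)$. The numerator and denominator are both odd in $h$, so $Q$ is even in $h$.

### Step 2. The constant

Still with $h=1/(N+a/2)$, substitute $r=e^{-hv}$ in Euler's beta integral $\int_0^1r^{N-1}(1-r)^a\,dr=\Gamma(a+1)/(Nc_N)$. The result is
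$$
\frac1{Nc_Nh^{a+1}}=g(h),\qquad
g(h):=\frac1{\Gamma(a+1)}\int_0^\infty v^ae^{-v}\Big(\frac{\sinh(hv/2)}{hv/2}\Big)^a\,dv.\tag{7}
$$
The function $g$ is positive and even, and $g(0)=1$.

It is also smooth for $|ah|<2$. Indeed, $\log(\sinh y/y)$ lies between $0$ and $|y|$, and each of its derivatives is bounded on $\mathbb R$. So the $j$-th $h$-derivative of the integrand is $O(v^{a+j}e^{-v+|ah|v/2})$.

### Step 3. Conclusion

Put
$$
D(w,s,h)=\sum_{m\ge0}\frac{(-w)^m}{m!}\int_{[0,1]^m}\det[Q_h(sy_i,sy_j)]_{i,j=1}^m\prod_i y_i^a\,dy_i.\tag{8}
$$
On any bounded subset of $\mathbb C^3$, Hadamard's inequality bounds the $m$-th term by $C^mm^{m/2}/m!$. Thus $D$ is entire, and it is even in $h$.

Substitute $t=hs$ and $z_i=hsy_i$ in (3). By (6) and (7),
$$
F_N(hs)=G(s,h):=D\Big(\frac{s^{a+1}}{g(h)},\,s,\,h\Big)\qquad\text{at } h=\frac1{N+a/2}.\tag{9}
$$
This proves the proposition.

Set $F_\infty(s)=G(s,0)=D(s^{a+1},s,0)$, which is real analytic for $s>0$. By evenness, $G(s,h)=F_\infty(s)+O(h^2)$. Taking $s=\rho x$ with $\rho=1+a/(2N)$, we obtain
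$$
F_N\Big(\frac xN\Big)=F_\infty(\rho x)+O(N^{-2})
=F_\infty(x)+\frac a{2N}\,xF_\infty'(x)+O(N^{-2}).
$$
Both errors are uniform for bounded $x>0$, because $D$ is entire and $x$ enters only through the bounded quantities $x$ and $x^{a+1}$. This proves (i). ∎

## 3. Proof of (ii)

### The boundary condition

The function $F_\infty$ is nonnegative, nonincreasing and real analytic, and it tends to $1$ at $0$. A zero would force it to vanish on a half-line, and hence identically. So $F_\infty>0$, and we may define $f=xF_\infty'/F_\infty$.

From (5),
$$
u_h(0)=\frac1{\Gamma(a+1)},\qquad u_h'(0)=-\frac{1+h/2}{\Gamma(a+2)},
\qquad\text{so}\qquad Q_h(0,0)=\frac1{\Gamma(a+1)\Gamma(a+2)}.
$$
By (8), $D(w,s,0)=1-wE(w,s)$, where $E$ is entire and $E(0,0)=Q_0(0,0)/(a+1)$. Therefore $f(x)\sim-Q_0(0,0)\,x^{a+1}$. This gives the boundary condition in (2) and the integral formula for $F_\infty$.

### The differential equation

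We first derive the finite-$N$ Painlevé V equation of [TW2]. The argument is a condensed form of the orthogonal-polynomial method of [BC] and [PS], and it uses no recurrence in the degree.

For $t>0$, write $\omega(z)=z^ae^{-z}$ and $\langle P\rangle=\int_t^\infty P\,\omega\,dz$. Let $p=z^N+\zeta z^{N-1}+\cdots$ and $q=z^{N-1}+\cdots$ be the monic orthogonal polynomials of degrees $N$ and $N-1$ for $\langle\cdot\rangle$. Their coefficients are smooth in $t$. Put
$$
H=t(\log F_N)',\qquad U=tH'-H,
$$
$$
R=\frac{\langle p^2\rangle}{\langle q^2\rangle},\qquad
A=\frac{\omega(t)p(t)^2}{\langle p^2\rangle},\qquad
B=\frac{\omega(t)q(t)^2}{\langle q^2\rangle}.
$$

Substitute $\lambda_i=t\mu_i$ in the integral defining $F_N$ and differentiate. This gives $H=N(N+a)-\mathbb E[\sum_i\lambda_i\mid\lambda_{\min}\ge t]$. Heine's formula $p(z)=\mathbb E[\prod_i(z-\lambda_i)\mid\lambda_{\min}\ge t]$ [Sz, §2.2] then shows that
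$$
H=N(N+a)+\zeta.
$$
Differentiating $\langle pq\rangle=0$, $\langle p^2\rangle$ and $\langle q^2\rangle$ in $t$, and using orthogonality, gives
$$
H'=\zeta'=\frac{\omega(t)p(t)q(t)}{\langle q^2\rangle},\qquad (H')^2=RAB,\qquad R'=R(B-A).\tag{10}
$$

For any polynomial $P$, integration by parts gives
$$
\langle \partial_zP-P+aP/z\rangle=-\omega(t)P(t).\tag{11}
$$
First take $P=zpq$. Since $z\,\partial_zp=Np-\zeta z^{N-1}+\cdots$, the left side is $-\zeta\langle q^2\rangle-\langle p^2\rangle$. Thus $tH'=\zeta+R$, and so
$$
R=N(N+a)+U,\qquad R'=tH''.\tag{12}
$$

Next put $\alpha=a\langle p/z\rangle$ and $\beta=a\langle q/z\rangle$. Split off the constant term of one factor and use orthogonality to get
$$
a\langle p^2/z\rangle=p(0)\alpha,\qquad a\langle q^2/z\rangle=q(0)\beta,\qquad
a\langle pq/z\rangle=q(0)\alpha=p(0)\beta+a\langle q^2\rangle.
$$
So (11) with $P=p^2$, $q^2$ and $pq$ yields
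$$
\begin{aligned}
p(0)\alpha&=(1-A)\langle p^2\rangle,& q(0)\beta&=(1-B)\langle q^2\rangle,\\
q(0)\alpha&=-(N+H')\langle q^2\rangle,\qquad& p(0)\beta&=-(N+a+H')\langle q^2\rangle.
\end{aligned}
$$
The two rows have the same product, so $R(1-A)(1-B)=(N+H')(N+a+H')$. By (10) and (12), this says that
$$
R(A+B)=U-(2N+a)H'.
$$
The identity $(B-A)^2=(A+B)^2-4AB$, multiplied by $R^2$, now becomes
$$
(tH'')^2=\big(U-(2N+a)H'\big)^2-4\big(N(N+a)+U\big)(H')^2.
$$
This is the Painlevé V equation. In terms of $\sigma(s)=H(hs)$ with $h=1/(N+a/2)$, it reads
$$
(s\sigma'')^2+4\sigma'(1+\sigma')(s\sigma'-\sigma)-(a\sigma')^2=h^2(s\sigma'-\sigma)^2.\tag{13}
$$

By (9), $\sigma=s\,\partial_s\log G(s,h)$. Since $G$ is smooth and $G(s,0)>0$, the function $\sigma$ and its derivatives converge to $f$ and its derivatives as $N\to\infty$. Letting $h\to0$ in (13) gives (2). ∎

## Appendix. Uniqueness in (2)

Nothing above depends on this appendix. We show that for $a\ge0$, the range considered in [PS], problem (2) has only one real-analytic solution on $(0,\infty)$.

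**Every solution satisfies $f'=O(x^a)$ at $0$.** Put $\psi=x^{-a}f'$. By the mean value theorem, every interval $[x,2x]$ with $x$ small contains a point where $|\psi|\le C$, with $C$ independent of $x$. Let $M=2^{2a+1}(C+1)$. The equation reads
$$
(x\psi'+a\psi)^2=a^2\psi^2-4x\psi(1+x^a\psi)(\psi-x^{-a-1}f).
$$
For small $x$, it gives $|x\psi'|\le(2a+1)(1+|\psi|)$ as long as $|\psi|\le M$. By Gronwall's inequality, $|\psi|$ cannot reach $M$ on $[x,2x]$.

**Two solutions agree.** Write $\vartheta=x\,d/dx$. Differentiating (2) and dividing by $2f''$ gives
$$
(\vartheta^2-a^2)f'=-2(1+2f')(xf'-f)-2xf'(1+f').
$$
If $f''\equiv0$, then $a=0$ and $f=-x$, and this equation still holds.

For two solutions put $\delta=f_1'-f_2'$ and $m(x)=\sup_{0<y\le x}y^{-a}|\delta(y)|$, which is finite. Then $r=(\vartheta^2-a^2)\delta$ satisfies $|r(x)|\le C'm(x)x^{a+1}$ for small $x$. The function
$$
\delta_0(x)=x^a\int_0^x y^{-2a-1}\int_0^y z^{a-1}r(z)\,dz\,dy
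$$
also solves $(\vartheta^2-a^2)\delta_0=r$, and $|\delta_0(x)|\le C'm(x)x^{a+1}$.

The difference $\delta-\delta_0$ solves the homogeneous equation and is $O(x^a)$, so it is a multiple of $x^a$. That multiple is zero, because $\int_0^x\delta=f_1-f_2=o(x^{a+1})$. Hence $m(x)\le C'x\,m(x)$, so $\delta=0$ near $0$. By analyticity, $f_1=f_2$. ∎
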